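\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dB}{\dot{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\xih}{\xi_{\rm h}}
\newcommand{\Dh}{\Delta_{\rm h}}
\newcommand{\wh}{\widehat}

\begin{document}
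\title[The compressible Navier--Stokes--Coriolis system]
{Global solutions of the compressible Navier--Stokes--Coriolis system\\ in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscous compressible flows in $\R^3$ with speed of rotation $\Omega$ and Mach number $\ep$.
For every initial perturbation in the critical space $(\dB^{1/2}_{2,1}\cap\dB^{3/2}_{2,1})\times\dB^{1/2}_{2,1}$, whatever its size, we construct a unique global strong solution when $\Omega_0\leq|\Omega|\leq\ep^{-2}$, where $\Omega_0$ depends on the data.
Earlier results needed $|\Omega|\lesssim\ep^{-1}$, and either a finite time interval or data lying also in $\dB^{-3/2}_{2,\infty}$.
The proof rests on an anisotropic dissipation estimate for the density.
For $|\Omega|\gtrsim\ep^{-3/2}$ dispersion no longer makes the solution small, and we show that the flow then carries two large nonlinear waves along the axis of rotation.
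\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper is concerned with the initial value problem for a viscous barotropic fluid in a rotating frame:
\begin{equation}\label{eq:NSC-1}
\begin{dcases}
\partial_t\rho+\div(\rho u)=0, & t>0,\ x\in\R^3,\\
\rho\big(\partial_tu+(u\cdot\nabla)u+\Omega\,e_3\times u\big)+\frac1{\ep^2}\nabla P(\rho)=\cL u, & t>0,\ x\in\R^3,\\
(\rho,u)(0,x)=(\rho_0,u_0)(x), & x\in\R^3.
\end{dcases}
\end{equation}
The unknowns are the density $\rho>0$ and the velocity $u$.
The viscous term is $\cL u=\mu\Delta u+(\mu+\mu')\nabla\div u$ with $\mu>0$ and $2\mu+\mu'>0$.
The frame rotates about $e_3=(0,0,1)^\top$ with speed $\Omega\in\R$, and $\ep>0$ is the Mach number.
We look for solutions whose density tends to a constant $\rho_\infty>0$ at infinity, and we take $P$ smooth on $(0,\infty)$ with $P'(\rho_\infty)>0$.

Our purpose is to solve \eqref{eq:NSC-1} globally in time for large data that have critical regularity and nothing more. We also enlarge the admissible set of parameters from $1\ll|\Omega|\lesssim1/\ep$ to $1\ll|\Omega|\lesssim1/\ep^2$.

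We first review what is known.
For incompressible flows in $\R^3$ the Coriolis force is dispersive, and fast rotation produces global solutions from large data. See Chemin, Desjardins, Gallagher, and Grenier \cite{CDGG}, Iwabuchi and Takada \cite{IT}, and Koh, Lee, and Takada \cite{KLT}.
For compressible rotating flows, singular limits of weak solutions in a slab were studied in \cite{Fa,FGGN,FGN}. Long time existence for the inviscid system in $\R^3$ is due to Ngo and Scrobogna \cite{NS} and Mu \cite{Mu}.

When $\Omega=0$, Danchin \cite{Da00} proved global well-posedness for small perturbations in
\begin{equation}\label{space}
\big(\dB^{1/2}_{2,1}(\R^3)\cap\dB^{3/2}_{2,1}(\R^3)\big)\times\dB^{1/2}_{2,1}(\R^3)^3.
\end{equation}
Extensions to $L^p$-based spaces may be found in \cite{GSY,Ha} and the references there.
The theory of strong solutions to \eqref{eq:NSC-1} with $\Omega\neq0$ starts with Fujii and Watanabe \cite{FW1}.
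Given data of any size in \eqref{space} and $T<\infty$, they obtained a solution on $[0,T]$ when $\Omega_T\leq|\Omega|\leq1/\ep$.
In \cite{FW2} they reached $T=\infty$ for $\Omega_0\leq|\Omega|\leq c_0/\ep$, with $c_0$ depending on the data, under the additional hypothesis that the perturbation lies in $\dB^{-3/2}_{2,\infty}(\R^3)$.
This space scales like $L^1$. It compensates for the fact that the linearized flow is, in the worst direction, only as dissipative as $e^{-t\Delta^2}$ at low frequencies.
Under the same hypothesis, Li, Li, Li, and Yang \cite{LLLY} recently justified the low Mach number limit for fixed large $\Omega$.
As far as we know, global existence in the class \eqref{space} has been open for $\Omega\ne0$ even for small data, and no global result covers large data with $|\Omega|\ep\gg1$.

\subsection*{Main results}
After a change of units (see \cite[Section 1]{FW1}) we may suppose that $2\mu+\mu'=\rho_\infty=P'(1)=1$.
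Writing $\rho=1+\ep a$, we obtain
\begin{equation}\label{eq:NSC-2}
\begin{dcases}
\partial_ta+\frac1\ep\div u=-\div(au),\\
\partial_tu-\cL u+\Omega\,e_3\times u+\frac1\ep\nabla a=-N_\ep[a,u],\\
(a,u)|_{t=0}=(a_0,u_0),
\end{dcases}
\end{equation}
where
\begin{gather*}
N_\ep[a,u]:=(u\cdot\nabla)u+J(\ep a)\cL u+\frac1\ep K(\ep a)\nabla a,\\
J(s):=\frac s{1+s},\qquad K(s):=\frac{P'(1+s)}{1+s}-1.
\end{gather*}
By a solution on $[0,T]$ we mean one with $1+\ep a>0$ and
\begin{equation}\label{class}
a\in C([0,T];\dB^{1/2}_{2,1}\cap\dB^{3/2}_{2,1}),\qquad
u\in C([0,T];\dB^{1/2}_{2,1})^3\cap L^1(0,T;\dB^{5/2}_{2,1})^3.
\end{equation}
A global solution is a solution on $[0,T]$ for every $T$.

\begin{thm}\label{thm:large}
Let $M\geq1$, and let $(a_0,u_0)$ belong to \eqref{space}.
There are positive constants $\Omega_0$ and $C_*$, depending only on $M$, $\mu$, $P$, $a_0$, and $u_0$, such that whenever $\Omega\in\R$ and $\ep>0$ satisfy
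\[
\Omega_0\leq|\Omega|\leq\frac M{\ep^2},
\]
the system \eqref{eq:NSC-2} has a unique global solution. It satisfies $1+\ep a\geq1/2$ and
\begin{equation}\label{bound}
\|(a,u)\|_{L^\infty(0,\infty;\dB^{1/2}_{2,1})\cap L^2(0,\infty;L^\infty)}+\ep\|a\|_{L^\infty(0,\infty;\dB^{3/2}_{2,1})}\leq C_*.
\end{equation}
\end{thm}

For small data no lower bound on $|\Omega|$ is needed.

\begin{thm}\label{thm:small}
For each $M\geq1$ there is $c_*=c_*(M,\mu,P)>0$ with the following property. If $|\Omega|\ep^2\leq M$ and
\[
\|(a_0,u_0)\|_{\dB^{1/2}_{2,1}}+\ep\|a_0\|_{\dB^{3/2}_{2,1}}\leq c_*,
\]
then \eqref{eq:NSC-2} has a unique global solution.
\end{thm}

The behavior of the solutions in Theorem \ref{thm:large} changes at $|\Omega|\sim\ep^{-3/2}$.
To describe this, consider parameters $(\Omega_n,\ep_n)$ with
\begin{equation}\label{seq}
|\Omega_n|\to\infty,\qquad|\Omega_n|\ep_n^2\leq M,\qquad d_n:=\frac1{\Omega_n^2\ep_n^3}\to d\in[0,\infty].
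\end{equation}
Note that $\ep_n\to0$. We write $x_{\rm h}=(x_1,x_2)$ and $\Dh=\partial_1^2+\partial_2^2$.
For $d<\infty$ and $\sigma=\pm1$, let $w_\sigma$ solve
\begin{equation}\label{eq:profile}
\begin{dcases}
\partial_tw_\sigma-\frac12(\mu\Dh+\partial_3^2)w_\sigma+\sigma\partial_3\Big(\frac d2\Dh w_\sigma+\frac{2+P''(1)}4w_\sigma^2\Big)=0,\\
w_\sigma|_{t=0}=\frac12(a_0+\sigma u_{0,3}).
\end{dcases}
\end{equation}
This is a viscous Burgers equation if $d=0$, and a viscous equation of Zakharov--Kuznetsov type if $d>0$. It is solved globally in Proposition \ref{prop:profile}. Put
\begin{gather}
\psi_n(t):=\exp\Big\{-it\Big(\Omega_n-\frac{\Dh}{2\Omega_n\ep_n^2}\Big)+t\Big(\frac{1+\mu}2\Dh+\mu\partial_3^2\Big)\Big\}(u_{0,1}+iu_{0,2}),\notag\\
W_n:=\sum_{\sigma=\pm1}w_\sigma\Big(t,x_{\rm h},x_3-\frac{\sigma t}{\ep_n}\Big)(1,0,0,\sigma)^\top+(0,\operatorname{Re}\psi_n,\operatorname{Im}\psi_n,0)^\top.\label{Wn}
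\end{gather}

\begin{thm}\label{thm:limit}
Assume \eqref{seq}. For large $n$, let $(a_n,u_n)$ be the solution given by Theorem \ref{thm:large}.
\begin{enumerate}
\item If $d=\infty$, then $(a_n,u_n)\to0$ in $L^2(0,\infty;L^\infty)$.
\item If $d<\infty$, then $(a_n,u_n)-W_n\to0$ in $L^\infty(0,\infty;\dB^{1/2}_{2,1})\cap L^2(0,\infty;L^\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
A few comments are in order.
\begin{enumerate}
\item The data in Theorem \ref{thm:large} are exactly those of \cite[Theorem 1.1]{FW1}. They include the data of \cite{FW2} and may have infinite energy.
\item The rescaling $(a,u)\mapsto\lambda(a,u)(\lambda^2t,\lambda x)$ turns $(\Omega,\ep)$ into $(\lambda^2\Omega,\ep/\lambda)$. Thus the condition $|\Omega|\ep^2\leq M$ is scaling invariant, while $|\Omega|\ep\leq1$ is not.
\item As $M$ is arbitrary, Theorem \ref{thm:small} extends the global existence theorem of \cite{Da00} in $\R^3$ to every pair $(\Omega,\ep)$.
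\item If $d<\infty$, then $\|a_n+\sigma u_{n,3}\|_{L^2(0,\infty;L^\infty)}\to2\|w_\sigma\|_{L^2(0,\infty;L^\infty)}$. So the conclusion of Theorem \ref{thm:limit} (1) fails for $d<\infty$ whenever $(a_0,u_{0,3})\neq0$, and the exponent $3/2$ is sharp for it.
\item The threshold $\Omega_0$ comes from a compactness argument and is not explicit. We do not know whether the upper bound on $|\Omega|\ep^2$ can be dropped.
\end{enumerate}
\end{rem}

We now explain the proof.
For $|\xi|\ll|\Omega|\ep$, the damping rate $|\xi|^4/(\Omega\ep)^2$ of \cite{FW2} is much smaller than the parabolic rate $|\xi|^2$.
Using the linearized potential vorticity, we show that this loss occurs only in the thin layer $|\xi_3|\lesssim\ep|\xi|^2$.
The small volume of the layer makes up for the weak damping: the density is bounded in $L^2(0,\infty;L^\infty)$ by the critical norm of the data, with a factor $(1+|\Omega|\ep^2)^{1/2}$.
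A similar anisotropic degeneracy is familiar from non-resistive magnetohydrodynamics \cite{LXZ}.
This bound replaces maximal $L^1$-regularity once the nonlinear terms are in divergence form.
For that reason we use the momentum at low frequencies, as in \cite{FW2,GSY}, and the effective velocity of Haspot \cite{Ha} at high frequencies.

These estimates show that a global solution exists near any good approximate solution, however large. The argument uses a partition of the time axis, as in \cite{Fu}.
If $d=\infty$, a linear solution is a good approximation, by the Strichartz estimate of \cite{FW1}.
If $d<\infty$, we filter out the fast oscillations in the spirit of Schochet \cite{Sc}.
The only resonances are the self-interactions of the two sound waves moving along the axis, and they lead to \eqref{eq:profile}.

\subsection*{Notation}
We fix $M\geq1$ and assume $|\Omega|\ep^2\leq M$ from now on.
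Unless stated otherwise, the constants $c$, $C$, and those hidden in $\lesssim$ depend only on $\mu$, $P$, and $M$.
Let $\Delta_j=\phi_j(D)$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks, where $\phi_j\geq0$ is radial and supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$.
We abbreviate $\dB^s:=\dB^s_{2,1}(\R^3)$ and $L^r_IL^p:=L^r(I;L^p(\R^3))$. We omit the interval $I$ when it is $[0,\infty)$.
With $\theta_j:=\min\{1,\ep2^j\}$, set
\[
\|f\|_{\dB^s}:=\sum_j2^{sj}\|\Delta_jf\|_{L^2},\qquad
\|f\|_{\cB^s}:=\sum_j\theta_j2^{sj}\|\Delta_jf\|_{L^2}.
\]
Replacing $L^2$ by $L^r_IL^2$ in these sums gives the Chemin--Lerner norms of $\tL^r_I\dB^s$ and $\tL^r_I\cB^s$. They dominate the norms without tilde, with equality for $r=1$. We further define
\begin{align*}
\|f\|_{E(I)}&:=\|f\|_{\tL^\infty_I\dB^{1/2}}+\|f\|_{\tL^2_I\dB^{3/2}},\\
\|f\|_{F(I)}&:=\|f\|_{\tL^\infty_I\cB^{1/2}}+\|f\|_{\tL^2_I\cB^{3/2}},\\
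\|f\|_{Z(I)}&:=\|f\|_{\tL^\infty_I\dB^{1/2}}+\|f\|_{\tL^2_I\cB^{3/2}}+\sum_j\|\Delta_jf\|_{L^2_IL^\infty}.
\end{align*}
If $I=\{t\}$, the $L^\infty(I)$-norm is the value at $t$ and the other time norms vanish.

Let $\beta=\beta(\mu,M)\geq1$ be the constant of Lemma \ref{lemm:high}.
A superscript $\ell$ on a norm restricts the sums to $\ep2^j\leq\beta$, and a superscript $h$ restricts them to $\ep2^j>\beta$.
Likewise $f^\ell:=\sum_{\ep2^j\leq\beta}\Delta_jf$ and $f^h:=f-f^\ell$.
The Bernstein and H\"older inequalities give
\begin{gather*}
\|f\|_{F(I)}+\|f\|_{L^2_IL^\infty}\leq\|f\|_{Z(I)}\lesssim\|f\|_{E(I)},\\
\|f\|^h_{Z(I)}\lesssim\|f\|^h_{F(I)},\qquad
\|f\|_{\tL^4_I\dB^1}\leq\|f\|_{E(I)}.
\end{gather*}
We also need the following product rules; see Appendix \ref{sec:app}.

\begin{lemm}\label{lemm:prod}
Let $\mathcal Y$ be $\dB^s$ or $\cB^s$ with $s>0$, and let $1/r=1/r_1+1/r_2=1/r_3+1/r_4$. If $f(t),g(t)\in\dB^{3/2}$ for a.e.\ $t$, then
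\begin{equation}\label{P1}
\|fg\|_{\tL^r_I\mathcal Y}\leq C_s\big(\|f\|_{L^{r_1}_IL^\infty}\|g\|_{\tL^{r_2}_I\mathcal Y}+\|g\|_{L^{r_3}_IL^\infty}\|f\|_{\tL^{r_4}_I\mathcal Y}\big).
\end{equation}
If moreover $-1/2\leq f\leq1/2$, and $G$ is smooth on $(-1,1)$ with $G(0)=0$, then
\begin{equation}\label{P2}
\|G(f)\|_{\tL^r_I\mathcal Y}\leq C_{s,G}\|f\|_{\tL^r_I\mathcal Y}.
\end{equation}
Finally, for $1/2\leq s\leq3/2$, for $v\in\dB^{1/2}\cap\dB^{5/2}$, and for all $f,g$ with finite right-hand sides,
\begin{gather}
\|fg\|_{\tL^r_I\dB^{1/2}}\lesssim\|f\|_{\tL^{r_1}_I\dB^s}\|g\|_{\tL^{r_2}_I\dB^{2-s}},\label{P3}\\
\sum_j2^{3j/2}\|[v\cdot\nabla,\Delta_j]f\|_{L^2}\lesssim\|v\|_{\dB^{5/2}}\|f\|_{\dB^{3/2}}.\label{P4}
\end{gather}
The time-independent versions of \eqref{P1}--\eqref{P3} hold as well.
\end{lemm}

\subsection*{Organization of this paper}
Section \ref{sec:ene} contains the energy estimates, and Section \ref{sec:disp} analyzes the linear flow under \eqref{seq}.
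Equation \eqref{eq:profile} is solved in Section \ref{sec:profile}.
The three theorems are proved in Section \ref{sec:pf}.

\section{Linear energy estimates}\label{sec:ene}
We start with the following system for $U=(a,m)$, which may be complex-valued:
\begin{equation}\label{eq:lin}
\partial_ta+\frac1\ep\div m=0,\qquad
\partial_tm-\cL m+\Omega\,e_3\times m+\frac1\ep\nabla a=g.
\end{equation}
Let $S(t)$ be its semigroup, with symbol $S(t,\xi)$, and put $\cI g(t):=\int_0^tS(t-s)(0,g(s))\,ds$.
In this section $I$ is an interval with left endpoint $t_0\in I$.

\begin{lemm}\label{lemm:point}
Let $U$ solve \eqref{eq:lin} on $I$, and set $\cD(\xi):=|\wh U(t_0,\xi)|+|\xi|^{-1}\|\wh g(\cdot,\xi)\|_{L^2(I)}$. There is $C=C(\mu)$ such that, for $\xi_3\neq0$,
\begin{gather}
\|\wh U(\cdot,\xi)\|_{L^\infty(I)}+|\xi|\|\wh m(\cdot,\xi)\|_{L^2(I)}\leq C\cD(\xi),\label{point-1}\\
\|\wh a(\cdot,\xi)\|_{L^2(I)}\leq C\Big(\frac1{|\xi|}+\ep+\min\Big\{\frac{\ep|\xi|}{|\xi_3|},\frac{|\Omega|\ep}{|\xi|^2}\Big\}\Big)\cD(\xi).\label{point-2}
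\end{gather}
\end{lemm}
\begin{proof}
We may assume that $I$ is bounded. The inequality
\[
\frac12\partial_t|\wh U|^2+\min\{\mu,1\}|\xi|^2|\wh m|^2\leq|\wh g||\wh m|
\]
gives \eqref{point-1}. Hence $G:=\cL m+g$ satisfies $\|\wh G\|_{L^2(I)}\leq C|\xi|\cD$.

Suppose that scalar functions $y,z$ satisfy $y'+i\gamma z=f_1$ and $z'+i\gamma y=f_2$ with $\gamma\in\R\setminus\{0\}$. Then
\[
\frac d{dt}\operatorname{Im}(z\bar y)=\gamma(|z|^2-|y|^2)+\operatorname{Im}(f_2\bar y+z\bar f_1).
\]
Integrating and using Young's inequality, we get
\begin{equation}\label{osc}
\|y\|_{L^2(I)}\leq C\big(\|z\|_{L^2(I)}+|\gamma|^{-1/2}\|(y,z)\|_{L^\infty(I)}+|\gamma|^{-1}\|(f_1,f_2)\|_{L^2(I)}\big).
\end{equation}

We apply \eqref{osc} twice. First take $y=\wh a$, $z=\xi\cdot\wh m/|\xi|$, and $\gamma=|\xi|/\ep$. Then $f_1=0$ and $|f_2|\leq|\wh G|+|\Omega||\wh m|$. Since $(\ep/|\xi|)^{1/2}\leq|\xi|^{-1}+\ep$, we find
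\begin{equation}\label{point-3}
\|\wh a\|_{L^2(I)}\leq C\big(|\xi|^{-1}+\ep+|\Omega|\ep|\xi|^{-2}\big)\cD.
\end{equation}
This proves \eqref{point-2} for $|\xi|\geq|\Omega|\ep$.

Now let $|\xi|<|\Omega|\ep$, and introduce the potential vorticity
\[
b:=a-\frac1{\Omega\ep}(\partial_1m_2-\partial_2m_1).
\]
Since $\partial_t(\partial_1m_2-\partial_2m_1)+\Omega(\partial_1m_1+\partial_2m_2)=\partial_1G_2-\partial_2G_1$, we have
\[
\partial_tb+\frac1\ep\partial_3m_3=-\frac{\partial_1G_2-\partial_2G_1}{\Omega\ep},\qquad
\partial_tm_3+\frac1\ep\partial_3b=G_3+\frac1\ep\partial_3(b-a).
\]
Moreover $|\wh b-\wh a|\leq|\wh m|$. Thus \eqref{osc} applies with $y=\wh b$, $z=\wh m_3$, and $\gamma=\xi_3/\ep$, where $|f_1|\leq|\wh G|$ and $|f_2|\leq|\wh G|+|\gamma||\wh m|$. It yields
\[
\|\wh a\|_{L^2(I)}\leq C\Big(\frac1{|\xi|}+\frac1{|\gamma|^{1/2}}+\frac{|\xi|}{|\gamma|}\Big)\cD\leq C\Big(\frac1{|\xi|}+\frac{\ep|\xi|}{|\xi_3|}\Big)\cD.
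\]
Together with \eqref{point-3}, this is \eqref{point-2}.
\end{proof}

Integration in $\xi$ turns this into a low frequency estimate with no loss of derivatives and no dependence on the length of $I$.

\begin{cor}\label{cor:low}
Every solution of \eqref{eq:lin} on $I$ satisfies
\[
\|U\|^\ell_{Z(I)}\lesssim\|U(t_0)\|^\ell_{\dB^{1/2}}+\|g\|^\ell_{\tL^2_I\dB^{-1/2}}.
\]
\end{cor}
\begin{proof}
Let $\ep2^j\leq\beta$, and put
\[
\cD_j:=\|\phi_j\cD\|_{L^2}\lesssim\|\Delta_jU(t_0)\|_{L^2}+2^{-j}\|\Delta_jg\|_{L^2_IL^2}.
\]
By Lemma \ref{lemm:point} and the Plancherel theorem, $\|\Delta_jU\|_{L^\infty_IL^2}\lesssim\cD_j$ and
\[
\theta_j2^{3j/2}\|\Delta_jU\|_{L^2_IL^2}\lesssim\ep2^{5j/2}\big(2^{-j}+|\Omega|\ep2^{-2j}\big)\cD_j\leq(\beta+M)2^{j/2}\cD_j.
\]
Next we use the Minkowski and Cauchy--Schwarz inequalities, together with the identity $\int_\R\min\{A^2s^{-2},B^2\}\,ds=4AB$ for $A,B\geq0$:
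\begin{align*}
\|\Delta_jU\|_{L^2_IL^\infty}&\lesssim\int_{\R^3}\phi_j(\xi)\|\wh U(\cdot,\xi)\|_{L^2(I)}\,d\xi\\
&\lesssim\Big(2^j+2^{2j}\int_\R\min\Big\{\frac{\ep^22^{2j}}{\xi_3^2},\frac{\Omega^2\ep^2}{2^{4j}}\Big\}d\xi_3\Big)^{1/2}\cD_j\\
&=(1+4|\Omega|\ep^2)^{1/2}2^{j/2}\cD_j.
\end{align*}
It remains to sum over $j$.
\end{proof}

At high frequencies we work with the velocity, and we measure $(a,u)$ by
\[
H(I):=\ep\|a\|^h_{\tL^\infty_I\dB^{3/2}}+\frac1\ep\|a\|^h_{L^1_I\dB^{3/2}}+\|u\|^h_{\tL^\infty_I\dB^{1/2}}+\|u\|^h_{L^1_I\dB^{5/2}}.
\]
The next lemma is the effective velocity estimate of \cite{Ha}; see also \cite[Section 2]{FW1}. We prove it in the form that we need.

\begin{lemm}\label{lemm:high}
There is $\beta=\beta(\mu,M)\geq1$ such that every solution of \eqref{eq:NSC-2} on $[0,T]\supset I$ satisfies
\[
H(I)\lesssim H(\{t_0\})+\int_I\mathcal N(t)\,dt,
\]
where
\begin{gather*}
\mathcal N:=\ep\sum_{\ep2^j>\beta}2^{3j/2}\|f_j\|_{L^2}+\|au\|^h_{\dB^{3/2}}+\|N_\ep[a,u]\|^h_{\dB^{1/2}},\\
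f_j:=[u\cdot\nabla,\Delta_j]a-\Delta_j(a\div u)+\frac12(\div u)\Delta_ja.
\end{gather*}
\end{lemm}
\begin{proof}
Let $v:=u+\ep^{-1}\nabla(-\Delta)^{-1}a$, and write $a_j=\Delta_ja$, and so on. Since $\cL\nabla=\Delta\nabla$,
\begin{gather*}
\frac12\frac d{dt}\|a_j\|_{L^2}^2+\frac1{\ep^2}\|a_j\|_{L^2}^2=\Big\langle f_j-\frac1\ep\div v_j,a_j\Big\rangle_{L^2},\\
\partial_tv_j-\cL v_j=-\Delta_jN_\ep[a,u]-\Omega\,e_3\times u_j-\frac1{\ep^2}\nabla(-\Delta)^{-1}\div\Delta_j(u+\ep au).
\end{gather*}
For $\ep2^j>\beta$, put
\[
\mathsf A_j:=\ep2^j\|a_j\|_{L^\infty_IL^2}+\frac{2^j}\ep\|a_j\|_{L^1_IL^2},\qquad
\mathsf V_j:=\|v_j\|_{L^\infty_IL^2}+2^{2j}\|v_j\|_{L^1_IL^2}.
\]
In the rest of the proof $C$ depends only on $\mu$. The definition of $v$ gives
\[
\|u_j\|_{L^\infty_IL^2}+2^{2j}\|u_j\|_{L^1_IL^2}\leq C(\mathsf A_j+\mathsf V_j).
\]
We also have $|\Omega|+\ep^{-2}\leq(M+1)\beta^{-2}2^{2j}$. The two equations above therefore imply
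\begin{align*}
\mathsf A_j&\leq C\big(\ep2^j\|a_j(t_0)\|_{L^2}+\ep2^j\|f_j\|_{L^1_IL^2}+\mathsf V_j\big),\\
\mathsf V_j&\leq C\big(\|v_j(t_0)\|_{L^2}+\|\Delta_jN_\ep[a,u]\|_{L^1_IL^2}+2^j\|\Delta_j(au)\|_{L^1_IL^2}\big)\\
&\quad+C(M+1)\beta^{-2}(\mathsf A_j+\mathsf V_j).
\end{align*}
Insert the second inequality into the first and add the two. For large $\beta$ the last term is absorbed.
Since $\|v_j(t_0)\|_{L^2}\leq\|u_j(t_0)\|_{L^2}+C\ep2^j\|a_j(t_0)\|_{L^2}$, summation with the weight $2^{j/2}$ gives the claim.
\end{proof}

\section{Linear dispersive estimates}\label{sec:disp}
In this section we assume \eqref{seq}. We write $S_n$ and $\cI_n$ for the operators with parameters $(\Omega_n,\ep_n)$, and the norms $\|\cdot\|^\ell_Z$ are taken with $\ep=\ep_n$.
There are two propositions to prove, one for each regime.

\begin{prop}\label{prop:disp}
Let $d=\infty$ and $U_0\in\dB^{1/2}$. Let $\chi_n$ be the indicator function of $\{\ep_n|\xi|^2\leq|\xi_3|\}$, and put $W_n(t):=S_n(t)\chi_n(D)U_0$. Then
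\begin{equation}\label{heat-like}
\|\Delta_jW_n(t)\|_{L^2}\lesssim e^{-c2^{2j}t}\|\Delta_jU_0\|_{L^2},
\end{equation}
and $\|W_n\|_{L^2L^\infty}+\|W_n-S_n(\cdot)U_0\|^\ell_Z\to0$.
\end{prop}

For $d<\infty$ we need a more precise description.
We label four modes by $k=(\sigma,\tau)\in\mathcal J:=\{(\pm1,0),(0,\pm1)\}$ and set
\begin{gather*}
\omega_{n,k}(\xi):=\frac{\sigma\xi_3}{\ep_n}+\tau\Big(\Omega_n+\frac{|\xih|^2}{2\Omega_n\ep_n^2}\Big),\\
\begin{aligned}
r_{(\sigma,0)}&:=(1,0,0,\sigma)^\top,&p_{(\sigma,0)}(\xi)&:=\frac12(\mu|\xih|^2+\xi_3^2)-\frac i2\sigma d\,\xi_3|\xih|^2,\\
r_{(0,\tau)}&:=(0,1,-i\tau,0)^\top,&p_{(0,\tau)}(\xi)&:=\frac{1+\mu}2|\xih|^2+\mu\xi_3^2.
\end{aligned}
\end{gather*}
The matrices $\Pi_k:=\frac12r_kr_k^*$ are mutually orthogonal projections whose sum is the identity. Define
\[
S^0_n(t):=\sum_{k\in\mathcal J}e^{-it\omega_{n,k}(D)-tp_k(D)}\Pi_k,\qquad
\cI^0_ng(t):=\int_0^tS^0_n(t-s)(0,g(s))\,ds.
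\]
Since $\operatorname{Re}p_k\geq c|\xi|^2$, Young's inequality in time gives
\begin{equation}\label{heat}
\|S^0_n(\cdot)U_0\|_E+\|\cI^0_ng\|_E\lesssim\|U_0\|_{\dB^{1/2}}+\|g\|_{\tL^2\dB^{-1/2}}.
\end{equation}

\begin{prop}\label{prop:osc}
Let $d<\infty$.
\begin{enumerate}
\item For every $U_0\in\dB^{1/2}$, we have $\|S_n(\cdot)U_0-S^0_n(\cdot)U_0\|^\ell_Z\to0$.
\item Let $k',k''\in\mathcal J$, let $f,g\in\tL^4\dB^1$ be scalar, and let $\mathsf Q$ be a constant $3\times3$ matrix. Put
\[
G_n(t):=\div\big\{\big(e^{-it\omega_{n,k'}(D)}f(t)\big)\big(e^{-it\omega_{n,k''}(D)}g(t)\big)\mathsf Q\big\}.
\]
If $k'=k''\in\{(\pm1,0)\}$, then $\|\cI_nG_n-\Pi_{k'}\cI^0_nG_n\|^\ell_Z\to0$. In all other cases $\|\cI_nG_n\|^\ell_Z\to0$.
\end{enumerate}
\end{prop}

The first proposition relies on the following Strichartz estimate.

\begin{lemm}[{\cite[Lemma 3.2]{FW1}} with $q=r=4$]\label{lemm:str}
Let $\Omega\ne0$, and let $U$ solve \eqref{eq:lin} on $[0,\infty)$ with the term $\cL m$ deleted. Then, for all $j\in\mathbb Z$,
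\[
\|\Delta_jU\|_{L^4L^4}\leq C\big((\Omega^2\ep^3)^{1/4}+2^{3j/4}|\Omega|^{-1/4}\big)\big(\|\Delta_jU(0)\|_{L^2}+\|\Delta_jg\|_{L^1L^2}\big).
\]
\end{lemm}

\begin{proof}[Proof of Proposition \ref{prop:disp}]
If $\chi_n(\xi)=1$, then $\ep_n\leq\ep_n|\xi|/|\xi_3|\leq|\xi|^{-1}$.
For $z\in\mathbb C^4$ the function $t\mapsto|S_n(t,\xi)z|$ is non-increasing, so Lemma \ref{lemm:point} gives
\[
t|S_n(t,\xi)z|^2\leq\int_0^t|S_n(s,\xi)z|^2ds\leq C|\xi|^{-2}|z|^2.
\]
Thus $|S_n(t,\xi)|\leq1/2$ at $t=4C|\xi|^{-2}$, and the semigroup property yields \eqref{heat-like}.

Fix $j$. By \eqref{heat-like}, the viscous term in the equation for $\Delta_jW_n$ is bounded in $L^1L^2$, uniformly in $n$.
Treating it as a force in Lemma \ref{lemm:str}, we get $\|\Delta_jW_n\|_{L^4L^4}\to0$. By the Bernstein inequality,
\[
\|\Delta_jW_n\|_{L^2L^\infty}\leq\|\Delta_jW_n\|_{L^1L^\infty}^{1/3}\|\Delta_jW_n\|_{L^4L^\infty}^{2/3}\to0.
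\]
By \eqref{heat-like} the left side is at most $C2^{j/2}\|\Delta_jU_0\|_{L^2}$, so its sum over $j$ tends to zero.
Finally, $\|(1-\chi_n(D))U_0\|_{\dB^{1/2}}\to0$ by dominated convergence, and Corollary \ref{cor:low} gives the last assertion.
\end{proof}

For the second proposition we compare the two symbols.

\begin{lemm}\label{lemm:symbol}
Let $d<\infty$, and let $\cK\subset\{\xi_3\neq0\}$ be compact. There is $c_\cK>0$ such that
\[
\sup_{t\geq0,\ \xi\in\cK}e^{c_\cK t}|S_n(t,\xi)-S^0_n(t,\xi)|\to0.
\]
\end{lemm}
\begin{proof}
We drop the index $n$ from the parameters. All limits below are uniform on $\cK$.
Put $\kappa:=\Omega\ep$, so that $\kappa^2=1/(d_n\ep)\to\infty$. We have $S_n(t,\xi)=e^{-t(iA+L)}$ with
\[
A=\frac1\ep\begin{pmatrix}0&\xi_1&\xi_2&\xi_3\\\xi_1&0&i\kappa&0\\\xi_2&-i\kappa&0&0\\\xi_3&0&0&0\end{pmatrix},\qquad
L=\begin{pmatrix}0&0\\0&\mu|\xi|^2\mathrm{Id}+(1-\mu)\xi\xi^\top\end{pmatrix}.
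\]
The matrix $A$ is Hermitian, with characteristic polynomial $\omega^4-(\Omega^2+\ep^{-2}|\xi|^2)\omega^2+\Omega^2\ep^{-2}\xi_3^2$.
Its eigenvalues are $\varpi_{(\sigma,0)}=\sigma\xi_3/(\ep\lambda)$ and $\varpi_{(0,\tau)}=\tau\Omega\lambda$, where $\lambda>0$ is given by
\[
\lambda^2=\frac12\bigg(1+\frac{|\xi|^2}{\kappa^2}+\sqrt{\Big(1+\frac{|\xi|^2}{\kappa^2}\Big)^2-\frac{4\xi_3^2}{\kappa^2}}\bigg)=1+\frac{|\xih|^2}{\kappa^2}+O(\kappa^{-4}).
\]
Since $\ep^{-1}\kappa^{-2}=d_n\to d$ and $\Omega\kappa^{-4}=d_n/\kappa\to0$, it follows that
\begin{equation}\label{eigen}
\varpi_k=\omega_{n,k}+\operatorname{Im}p_k+o(1)\qquad(k\in\mathcal J).
\end{equation}
In particular, the smallest distance $\gamma$ between two eigenvalues tends to infinity.

Let $(z_0,z_1,z_2,z_3)$ be a unit eigenvector for $\varpi_k$.
If $k=(\sigma,0)$, the two middle rows of $A$ give $z_1,z_2=O(|\kappa|^{-1})$, and the last row gives $z_3=\sigma\lambda z_0$.
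If $k=(0,\tau)$, the first and last rows give $z_0,z_3=O(|\kappa|^{-1})$, and the third row gives $z_2=-i\tau z_1+o(1)$.
Hence the eigenprojections $\Pi'_k$ of $A$ converge to $\Pi_k$.

On the circle of radius $\gamma/2$ about $i\varpi_k$, the resolvent of $iA$ has norm at most $2/\gamma$. As $L$ is bounded, the resolvent of $iA+L$ differs from it by $O(\gamma^{-2})$ there.
So the Riesz projection of $iA+L$ for this circle satisfies $\Pi''_k=\Pi'_k+O(\gamma^{-1})$. For large $n$ it has rank one, and $(iA+L)\Pi''_k=\nu_k\Pi''_k$ for some $\nu_k\in\mathbb C$.
Multiplying on the left by $\Pi'_k$ and taking traces, we obtain
\[
\nu_k-i\varpi_k=\frac{\operatorname{tr}(\Pi'_kL\Pi''_k)}{\operatorname{tr}(\Pi'_k\Pi''_k)}\to\frac12r_k^*Lr_k=\operatorname{Re}p_k.
\]
With \eqref{eigen}, this gives $S_n(t,\xi)=\sum_ke^{-t\nu_k}\Pi''_k$, where $\nu_k=i\omega_{n,k}+p_k+o(1)$ and $\Pi''_k\to\Pi_k$.
The lemma follows because $\min_\cK\operatorname{Re}p_k>0$.
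\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
Corollary \ref{cor:low}, \eqref{heat}, and \eqref{P3} bound all the quantities in the statement, uniformly in $n$, in terms of $\|U_0\|_{\dB^{1/2}}$ or of $\|f\|_{\tL^4\dB^1}\|g\|_{\tL^4\dB^1}$. We may therefore argue by density.
For (1), we take $\wh{U_0}$ compactly supported in $\{\xi_3\ne0\}$ and apply Lemma \ref{lemm:symbol}.

For (2), we take $\wh f,\wh g\in C_c^\infty((0,\infty)\times(\R^3\setminus\{0\}))$ and allow constants to depend on $f$, $g$, and $\mathsf Q$.
Then $|\wh{G_n}(t,\xi)|\leq C|\xi|\mathbf 1_{\{t\leq R,\,|\xi|\leq R\}}$, with $C$ and $R$ independent of $n$.
The part of $G_n$ with frequencies in $\{|\xi_3|<\varrho\}$ is thus $O(\varrho^{1/2})$ in $\tL^2\dB^{-1/2}$, uniformly in $n$.
So we may replace $G_n$ by $\mathbf 1_\cK(D)G_n$, where $\cK=\{|\xi|\leq R,\ |\xi_3|\geq\varrho\}$ and $\varrho>0$ is fixed.
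Lemma \ref{lemm:symbol} then gives $\|\cI_nG_n-\cI^0_nG_n\|_E\to0$.

It remains to show that $\Pi_k\cI^0_nG_n\to0$ in $E$ unless $k=k'=k''\in\{(\pm1,0)\}$. Let
\[
\Phi_n(\xi,\eta):=\omega_{n,k}(\xi)-\omega_{n,k'}(\xi-\eta)-\omega_{n,k''}(\eta).
\]
For $\xi\in\cK$, the Fourier transform of $\Pi_k\cI^0_nG_n(t)$ is bounded in modulus by
\begin{multline}\label{nonres}
C\int_{\R^3}\Big|\int_0^te^{is\Phi_n(\xi,\eta)}e^{-(t-s)p_k(\xi)}\wh f(s,\xi-\eta)\wh g(s,\eta)\,ds\Big|d\eta\\
\leq Ce^{-c\varrho^2t}\int_{|\eta|\leq C}\min\{1,|\Phi_n(\xi,\eta)|^{-1}\}\,d\eta.
\end{multline}
Here we integrated by parts once in $s$, and $C$ is independent of $n$ and $t$. With $k'=(\sigma',\tau')$, $k''=(\sigma'',\tau'')$, and $\kappa_n=\Omega_n\ep_n$, we have
\[
\ep_n\Phi_n=(\tau-\tau'-\tau'')\kappa_n+(\sigma-\sigma')\xi_3+(\sigma'-\sigma'')\eta_3+O(|\kappa_n|^{-1}).
\]
Recall that $|\kappa_n|\to\infty$ and $\ep_n\to0$. Hence $|\Phi_n|\to\infty$ almost everywhere, unless $\tau=\tau'+\tau''$ and $\sigma=\sigma'=\sigma''$.
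In this exceptional case $\sigma\neq0$, because otherwise $\tau$, $\tau'$, and $\tau''$ would all be odd. Thus $k=k'=k''=(\sigma,0)$.
In every other case, the last integral in \eqref{nonres} tends to zero in $L^2(\cK)$ by dominated convergence. This gives the convergence in $E$.
\end{proof}

\section{Global well-posedness of the profile equation}\label{sec:profile}
We now solve \eqref{eq:profile} for data of any size.

\begin{prop}\label{prop:profile}
Let $\alpha,\Gamma\in\R$, and let $w_0\in\dB^{1/2}$ be real-valued. Then
\begin{equation}\label{eq:ZKB}
\partial_tw-\frac12(\mu\Dh+\partial_3^2)w+\alpha\partial_3\Dh w+\Gamma\partial_3(w^2)=0,\qquad w(0)=w_0,
\end{equation}
has a unique solution $w\in C([0,\infty);\dB^{1/2})$ with $\|w\|_E<\infty$.
\end{prop}
\begin{proof}
In this proof, constants may also depend on $\alpha$ and $\Gamma$.

\smallskip\noindent{\it Step 1. Local theory.}
The symbol of the linear semigroup $\mathcal T(t)$ is bounded by $e^{-ct|\xi|^2}$, so $\mathcal T$ obeys the analogue of \eqref{heat} at every level of regularity.
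By \eqref{P3} with $s=1$, the contraction principle in $\tL^4_I\dB^1$ gives a unique maximal solution $w\in C([0,T^*);\dB^{1/2})$, which lies in $E([0,T])$ for all $T<T^*$.
It also gives $c_0>0$ such that $T^*=\infty$ and $\|w\|_E\lesssim\|w_0\|_{\dB^{1/2}}$ whenever $\|w_0\|_{\dB^{1/2}}\leq c_0$.

For $s\geq1/2$, \eqref{P1} gives
\[
\|\partial_3(w^2)\|_{\tL^2_I\dB^{s-1}}\leq C_s\|w\|_{L^2_IL^\infty}\|w\|_{\tL^\infty_I\dB^s}.
\]
This has two standard consequences.
First, $\dB^s$-regularity persists, and it improves to $\dB^{s+1}$ at almost every later time. Hence $w\in C((0,T^*);\dB^s)$ for all $s\geq1/2$.
Second,
\begin{equation}\label{blowup}
T^*<\infty\quad\Longrightarrow\quad w\notin L^2(0,T^*;L^\infty).
\end{equation}
Indeed, otherwise the case $s=1/2$, used on a short interval ending at $T^*$, gives $w\in E([0,T^*))$. By Duhamel's formula $w(t)$ then converges in $\dB^{1/2}$ as $t\uparrow T^*$, and $w$ can be continued.

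\smallskip\noindent{\it Step 2. An energy estimate.}
We split the data as in Calder\'on \cite{Ca} and Gallagher, Iftimie, and Planchon \cite{GIP}.
Let $z_0:=\sum_{|j|\leq j_0}\Delta_jw_0\in L^2$. For large $j_0$, the solution $v$ of \eqref{eq:ZKB} with data $w_0-z_0$ is global and satisfies $\|v\|_E\leq c_0/2$.
Put $z:=w-v$.
Since $E(I)\subset L^8_IL^4$, we have $w^2-v^2\in L^2(0,T;L^2)$ for $T<T^*$. Therefore $z\in C([0,T];L^2)\cap L^2(0,T;H^1)$, and $z$ satisfies the energy identity.
As $w^2-v^2=z^2+2vz$ and $\int z^2\partial_3z\,dx=0$, we get
\[
\frac d{dt}\|z\|_{L^2}^2+c\|\nabla z\|_{L^2}^2\leq C\|v\|_{L^\infty}^2\|z\|_{L^2}^2.
\]
Because $v\in L^2L^\infty$, it follows that $z\in L^\infty(0,T^*;L^2)$ and $\nabla z\in L^2(0,T^*;L^2)$.

Suppose that $T^*=\infty$. Since $\|z\|_{\dB^{1/2}}^2\lesssim\|z\|_{L^2}\|\nabla z\|_{L^2}$, there is a time $t_1$ with $\|w(t_1)\|_{\dB^{1/2}}\leq c_0$. Step 1 then gives $\|w\|_E<\infty$.

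\smallskip\noindent{\it Step 3. Absence of blow-up.}
Suppose that $T^*<\infty$. If $\alpha=0$, the maximum principle gives $\|w(t)\|_{L^\infty}\leq\|w(t_1)\|_{L^\infty}$ for $0<t_1<t<T^*$, which contradicts \eqref{blowup}.

Let $\alpha\neq0$. We claim that
\begin{equation}\label{L4}
\|\mathcal T(t)f\|_{L^4}\lesssim t^{-1/2}\|f\|_{L^{4/3}}.
\end{equation}
(See \cite{LS} for related estimates for the Zakharov--Kuznetsov equation.)
The dissipative factor of $\mathcal T(t)$ is a contraction on $L^4$, so it suffices to treat $e^{-\alpha t\partial_3\Dh}$.
Let $\Delta^{\rm v}_j=\varphi(2^{-j}D_3)$ be Littlewood--Paley blocks in $x_3$.
By the formula for the two-dimensional Schr\"odinger kernel, the kernel of $\Delta^{\rm v}_je^{-\alpha t\partial_3\Dh}$ is a constant multiple of
\[
\int_\R e^{ix_3\xi_3}e^{-i|x_{\rm h}|^2/(4\alpha t\xi_3)}\frac{\varphi(2^{-j}\xi_3)}{\alpha t\xi_3}\,d\xi_3,
\]
which is $O(1/t)$ uniformly in $j$ and $x$.
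Interpolation with the $L^2$-bound gives \eqref{L4} for each block.
The Littlewood--Paley inequalities $\|f\|_{L^4}^2\lesssim\sum_j\|\Delta^{\rm v}_jf\|_{L^4}^2$ and $\sum_j\|\Delta^{\rm v}_jf\|_{L^{4/3}}^2\lesssim\|f\|_{L^{4/3}}^2$ then prove the claim.

By \eqref{L4} and the Hardy--Littlewood--Sobolev inequality, the Duhamel operator of $\mathcal T$ maps $L^{4/3}_{t,x}$ to $L^4_{t,x}$.
For $0<t_1<t<T^*$, let $\|\cdot\|_p$ denote the norm of $L^p((t_1,t)\times\R^3)$.
Since $w(t_1)\in\dB^s$ for all $s\geq1/2$ and $T^*<\infty$, the free evolution of $w(t_1)$ contributes to the norms below at most a constant $C(t_1)$ independent of $t$. Thus
\begin{align*}
\|w\|_4&\leq C(t_1)+C\|\nabla w\|_2\|w\|_4,\\
\|\nabla w\|_4&\leq C(t_1)+C\|\nabla w\|_2\|\nabla w\|_4+C\|w\|_4\|\nabla^2w\|_2,\\
\|\nabla^2w\|_2&\leq C(t_1)+C\|w\|_4\|\nabla w\|_4,
\end{align*}
where the last line is the energy estimate for $\nabla w$. All these norms are finite for $t<T^*$.

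By Step 2 and $\nabla v\in L^4L^2$, we have $\nabla w\in L^2((0,T^*)\times\R^3)$. So $\|\nabla w\|_2$ is small when $t_1$ is close to $T^*$, and the first line gives $w\in L^4((t_1,T^*)\times\R^3)$.
After increasing $t_1$, the norm $\|w\|_4$ is small as well. The sum of the other two lines then gives $\nabla^2w\in L^2((t_1,T^*)\times\R^3)$.
Since $\|w\|_{L^\infty}^2\lesssim\|\nabla w\|_{L^2}\|\nabla^2w\|_{L^2}$, this contradicts \eqref{blowup}.
\end{proof}

\section{Proof of Theorems \ref{thm:large}--\ref{thm:limit}}\label{sec:pf}
We take the local theory from \cite[Proposition 4.1]{FW1}, which is based on \cite{Da14}. It states that, for all $\Omega\in\R$, $\ep>0$, and data in \eqref{space} with $1+\ep a_0>0$, there is $T>0$ such that \eqref{eq:NSC-2} has a unique solution on $[0,T]$ in the class \eqref{class}.

For such a solution let $m:=(1+\ep a)u$ and $U:=(a,m)$, so that
\[
u=m-\ep au=m-J(\ep a)m.
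\]
Define a smooth function $Q$ with $Q(0)=0$ by $P(1+s)=P(1)+s+(\frac12P''(1)+Q(s))s^2$.
The conservative form of \eqref{eq:NSC-1} says that $U$ solves \eqref{eq:lin} with $g=-\div q(U,U)+\mathcal R$, where
\begin{gather*}
q\big((a,m),(a',m')\big):=m\otimes m'+\frac12P''(1)aa'\,\mathrm{Id},\\
\mathcal R:=\div\big(J(\ep a)m\otimes m\big)-\nabla\big(Q(\ep a)a^2\big)-\ep\cL(au).
\end{gather*}
We first introduce the quantities that drive the argument.

\begin{df}
Let $U_0:=(a_0,u_0)$, and let $W\in C([0,\infty);\dB^{1/2})$ be $\R^4$-valued with $\|W\|_E<\infty$. We set
\begin{gather*}
\mathcal E:=W-S(\cdot)U_0+\cI\div q(W,W),\\
\delta:=\|U_0\|_{\cB^{1/2}}+\ep\|a_0\|_{\dB^{3/2}}+\|W\|_F+\|\mathcal E\|^\ell_Z.
\end{gather*}
With $V:=U-W$, we also set
\[
X(I):=\|V\|_{Z(I)}+\|(a,u)\|_{F(I)}+H(I),\qquad Y(I):=X(I)+\|W\|_{\tL^2_I\dB^{3/2}}.
\]
\end{df}

\begin{rem}
The number $\delta$ measures the quality of $W$ as an approximate solution. Its first three terms carry the weights $\theta_j$ or $\ep$, so they can be small even when $U_0$ and $W$ are large.
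\end{rem}

\begin{prop}\label{prop:stab}
For every $\Lambda\geq1$ there are $\delta_0,C_0>0$, depending only on $\Lambda$, $\mu$, $P$, and $M$, with the following property.
If $\|W\|_E\leq\Lambda$ and $\delta\leq\delta_0$, then \eqref{eq:NSC-2} has a unique global solution. It satisfies $|\ep a|\leq1/2$ and
\[
\|(a,u)-W\|_{L^\infty\dB^{1/2}\cap L^2L^\infty}+\ep\|a\|_{L^\infty\dB^{3/2}}\leq C_0\delta.
\]
\end{prop}

The proof needs a bound for the term $\mathcal N$ of Lemma \ref{lemm:high} that involves the low frequencies only through quantities that are square integrable in time.

\begin{lemm}\label{lemm:nonlin}
Fix a time at which $u\in\dB^{5/2}$ and $|\ep a|\leq1/2$. Put $y_1:=\|(a,u)\|_{L^\infty}$ and $y_2:=\|(a,u)\|_{\cB^{3/2}}$. Then
\[
\mathcal N\lesssim y_1y_2+y_2^2+\ep\|a\|_{\dB^{3/2}}\|u\|^h_{\dB^{5/2}}.
\]
\end{lemm}
\begin{proof}
The definitions give $\|f^h\|_{\dB^s}\lesssim\|f\|^h_{\dB^s}$ and
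\begin{equation}\label{hyb}
\|f\|^h_{\dB^{3/2}}+\ep^{-1}\|f\|^h_{\dB^{1/2}}+\ep\|f^\ell\|_{\dB^{5/2}}\lesssim\|f\|_{\cB^{3/2}}.
\end{equation}
Call $f$ \emph{admissible} if $\|f\|_{L^\infty}\lesssim y_1$ and $\|f\|_{\cB^{3/2}}\lesssim y_2$.
Let $K_1(s):=\int_0^1K(\vartheta s)\,d\vartheta$. By the Bernstein inequality and \eqref{P2}, the functions
\[
a,\quad u,\quad u^h,\quad(\ep\nabla)^i(a^\ell,u^\ell)\ \ (i=0,1,2),\quad\ep^{-1}J(\ep a),\quad\ep^{-1}K_1(\ep a)
\]
are admissible. By \eqref{P1} and \eqref{hyb}, any two admissible functions satisfy
\begin{equation}\label{adm}
\|fg\|^h_{\dB^{3/2}}+\ep^{-1}\|fg\|^h_{\dB^{1/2}}\lesssim y_1y_2.
\end{equation}
This takes care of $\|au\|^h_{\dB^{3/2}}$.

The term $f_j$ is linear in $u$. By \eqref{P1} and \eqref{P4}, its part coming from $u^h$ contributes at most $C\ep\|a\|_{\dB^{3/2}}\|u\|^h_{\dB^{5/2}}$ to $\mathcal N$. The part coming from $u^\ell$ equals
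\[
[u^\ell\cdot\nabla,\Delta_j]a^h+\Big\{u^\ell\cdot\nabla\Delta_ja^\ell+\frac12(\div u^\ell)\Delta_ja\Big\}-\Delta_j\big(u^\ell\cdot\nabla a^\ell+a\div u^\ell\big).
\]
The commutator contributes $Cy_2^2$ by \eqref{P4} and \eqref{hyb}. The braces contribute $Cy_1y_2$ by the H\"older inequality, and so does the last term by \eqref{adm}.

Finally, we write
\begin{align*}
N_\ep[a,u]={}&(u^h\cdot\nabla)u^h+J(\ep a)\cL u^h+\big\{(u\cdot\nabla)u^\ell-(\div u^\ell)u^h+J(\ep a)\cL u^\ell\big\}\\
&+\Big\{\sum_{i=1}^3\partial_i(u^\ell_iu^h)+\nabla\big(a\,\ep^{-1}K_1(\ep a)\big)\Big\}.
\end{align*}
By \eqref{P2} and \eqref{P3}, the first two terms are bounded in $\dB^{1/2}$ by $Cy_2^2$ and $C\ep\|a\|_{\dB^{3/2}}\|u\|^h_{\dB^{5/2}}$, respectively.
Each term in the first braces is $\ep^{-1}$ times a product of two admissible functions. Each term in the second braces is a first derivative of such a product. So \eqref{adm} applies to all of them.
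\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
For small $\delta_0\leq1$ we have $|\ep a_0|\leq1/2$. Let $(a,u)$ be the maximal solution, defined on $[0,T^*)$.
On compact subintervals, the equations give $\partial_t(a,u)\in L^1\dB^{1/2}$, and hence $(a,u)\in\tL^\infty\dB^{1/2}$.
They also give $\frac d{dt}\|\Delta_ja\|_{L^2}\leq\|f_j\|_{L^2}+\ep^{-1}\|\Delta_j\div u\|_{L^2}$, and hence $a\in\tL^\infty\dB^{3/2}$ by \eqref{P1} and \eqref{P4}.
Therefore $X([t_0,t])$ is finite for $t_0\leq t<T^*$. It is continuous in $t$ by dominated convergence.

Let $I=[t_0,t]\subset[0,T^*)$, and write $X=X(I)$ and $Y=Y(I)$. The definitions imply
\begin{equation}\label{a-small}
\ep\|(a,u^\ell)\|_{L^\infty_IL^\infty}\lesssim\ep\|(a,u^\ell)\|_{\tL^\infty_I\dB^{3/2}}\lesssim X.
\end{equation}
Fix $c_1\in(0,1]$ so that $X\leq c_1$ forces $|\ep a|\leq1/2$ on $I$. In Steps 1 and 2 we assume $X\leq c_1$. Then $|u|\leq2|m|$, and so
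\begin{equation}\label{U-bound}
\|(a,u,m)\|_{L^2_IL^\infty}\lesssim Y,\qquad\|U\|_{\tL^\infty_I\dB^{1/2}}\leq2\Lambda.
\end{equation}

\smallskip\noindent{\it Step 1. A priori estimates for the low frequencies.}
The function $V+\mathcal E$ solves \eqref{eq:lin} with
\[
g=-\div\big(q(V,V)+q(V,W)+q(W,V)\big)+\mathcal R.
\]
By \eqref{P1} and \eqref{P3}, respectively,
\begin{gather*}
\|q(V,V)\|_{\tL^2_I\dB^{1/2}}\lesssim\|V\|_{L^2_IL^\infty}\|V\|_{\tL^\infty_I\dB^{1/2}}\leq X^2,\\
\|q(V,W)+q(W,V)\|_{\tL^2_I\dB^{1/2}}\lesssim\|V\|_{\tL^\infty_I\dB^{1/2}}\|W\|_{\tL^2_I\dB^{3/2}}\leq XY.
\end{gather*}
For the remainder we use $\ep2^j\leq\beta\theta_j$ at low frequencies, Lemma \ref{lemm:prod}, \eqref{a-small}, and \eqref{U-bound}:
\begin{align*}
\|\mathcal R\|^\ell_{\tL^2_I\dB^{-1/2}}
&\lesssim\ep\|a\|_{\tL^\infty_I\dB^{3/2}}\|U\otimes U\|_{\tL^2_I\dB^{1/2}}+\|au\|_{\tL^2_I\cB^{1/2}}\\
&\lesssim X\|U\|_{L^2_IL^\infty}\|U\|_{\tL^\infty_I\dB^{1/2}}+\|(a,u)\|_{L^2_IL^\infty}\|(a,u)\|_{\tL^\infty_I\cB^{1/2}}\\
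&\lesssim\Lambda XY.
\end{align*}
Corollary \ref{cor:low} now gives
\begin{equation}\label{est-low}
\|V\|^\ell_{Z(I)}\lesssim X(\{t_0\})+\delta+\Lambda XY.
\end{equation}

\smallskip\noindent{\it Step 2. A priori estimates for the remaining norms.}
In Lemma \ref{lemm:nonlin} we have $\|y_1\|_{L^2(I)}\lesssim Y$ and $\|y_2\|_{L^2(I)}\leq X$. Hence Lemma \ref{lemm:high} yields
\begin{equation}\label{est-high}
H(I)\lesssim X(\{t_0\})+XY.
\end{equation}
To pass between $m$ and $u$, we estimate $m-u=\ep au$. By \eqref{P1}, \eqref{P3}, and \eqref{a-small},
\begin{align*}
\|\ep au\|_{\tL^2_I\cB^{3/2}}&\lesssim\|\ep a\|_{L^\infty_IL^\infty}\|u\|_{\tL^2_I\cB^{3/2}}+\|u\|_{L^2_IL^\infty}\|\ep a\|_{\tL^\infty_I\dB^{3/2}}\lesssim XY,\\
\|\ep au^\ell\|_{\tL^\infty_I\cB^{1/2}}&\lesssim\ep\|(a,u^\ell)\|_{L^\infty_IL^\infty}\|(a,u)\|_{\tL^\infty_I\cB^{1/2}}\lesssim X^2,\\
\|\ep au^h\|_{\tL^\infty_I\cB^{1/2}}&\lesssim\|\ep a\|_{\tL^\infty_I\dB^{3/2}}\|u\|^h_{\tL^\infty_I\dB^{1/2}}\lesssim X^2.
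\end{align*}
Thus $\|m-u\|_{F(I)}\lesssim XY$. Interpolation in time on each block gives $\|(a,u)\|^h_{F(I)}\lesssim H(I)$.
Since $(a,u)=V+W-(0,m-u)$, we conclude that
\[
\|(a,u)\|_{F(I)}+\|V\|^h_{Z(I)}\lesssim\|V\|^\ell_{Z(I)}+H(I)+\delta+XY.
\]
Combined with \eqref{est-low} and \eqref{est-high}, this gives a constant $C_1=C_1(\mu,P,M)\geq1$ such that
\begin{equation}\label{apriori}
X(I)\leq C_1\big(X(\{t_0\})+\delta\big)+C_1\Lambda X(I)\big(X(I)+\|W\|_{\tL^2_I\dB^{3/2}}\big)
\end{equation}
whenever $X(I)\leq c_1$.

\smallskip\noindent{\it Step 3. Continuation.}
We have $\|U_0-W(0)\|_{\dB^{1/2}}\leq\delta$. Indeed, the low frequencies are controlled by $\mathcal E(0)$, and the high frequencies by $\|U_0\|_{\cB^{1/2}}+\|W\|_F$.
In particular $\|u_0\|_{\dB^{1/2}}\leq2\Lambda$, so $\|\ep a_0u_0\|_{\dB^{1/2}}\lesssim\Lambda\delta$. It follows that
\[
x_0:=X(\{0\})+\delta\lesssim\Lambda\delta.
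\]

Let $\eta:=\min\{c_1,(4C_1\Lambda)^{-1}\}$. Choose $0=t_0<t_1<\dots<t_{i_*}=\infty$ so that the $\tL^2\dB^{3/2}$-norm of $W$ equals $\eta$ on each $[t_i,t_{i+1})$ except the last, where it is at most $\eta$.
By the Minkowski inequality, the squares of these norms add up to at most $\Lambda^2$. Thus $i_*\leq1+\Lambda^2/\eta^2$, and we can fix $\delta_0$ so small that $(4C_1)^{i_*}x_0<\eta$.

Let $t\in[t_i,t_{i+1}]$ with $t<T^*$. By \eqref{apriori},
\[
X([t_i,t])\leq\eta\quad\Longrightarrow\quad X([t_i,t])\leq2C_1\big(X(\{t_i\})+\delta\big).
\]
Continuity in $t$ and induction on $i$ give $X([t_i,t])\leq(4C_1)^{i+1}x_0<\eta$ for all such $t$. Consequently $|\ep a|\leq1/2$ on $[0,T^*)$, and
\[
X([0,T^*))\leq i_*(4C_1)^{i_*}x_0\leq C(\Lambda)\delta.
\]
In view of $u-m=-J(\ep a)m$, \eqref{a-small}, \eqref{P2}, and \eqref{P3}, the estimate of the proposition holds on $[0,T^*)$, even with $\tL^\infty$ in place of $L^\infty$ in time.

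Suppose that $T^*<\infty$. The bounds on $H$ and on $\|u\|_{\tL^\infty\dB^{1/2}}$ give $u\in L^1(0,T^*;\dB^{5/2})$. Hence $\partial_t(a,u)\in L^1(0,T^*;\dB^{1/2})$, and $(a,u)(t)$ converges in $\dB^{1/2}$ as $t\uparrow T^*$.
The bound on $a$ in $\tL^\infty\dB^{3/2}$ and dominated convergence show that $a(t)$ converges in $\dB^{3/2}$ too.
The limit density is at least $1/2$, so the local theory extends the solution beyond $T^*$. This is a contradiction, and $T^*=\infty$. Uniqueness follows from the local theory.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $W=0$ and $\Lambda=1$. Corollary \ref{cor:low} gives $\delta\lesssim\|U_0\|_{\dB^{1/2}}+\ep\|a_0\|_{\dB^{3/2}}$, so Proposition \ref{prop:stab} applies if $c_*$ is small.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:large} and \ref{thm:limit}]
Take any sequence satisfying \eqref{seq}. Let $W_n$ be given by Proposition \ref{prop:disp} if $d=\infty$, and by \eqref{Wn} if $d<\infty$.
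In both cases $W_n$ is real-valued and continuous in $\dB^{1/2}$. By \eqref{heat-like} in the first case and Proposition \ref{prop:profile} in the second,
\[
\Lambda:=1+\sum_j\sup_n\big(2^{j/2}\|\Delta_jW_n\|_{L^\infty L^2}+2^{3j/2}\|\Delta_jW_n\|_{L^2L^2}\big)<\infty.
\]
Let $\delta_n$ and $\mathcal E_n$ correspond to $W_n$. We claim that $\delta_n\to0$.
Since $\ep_n\to0$, each weight $\theta_j$ tends to zero, and dominated convergence handles the first three terms of $\delta_n$. It remains to treat $\mathcal E_n$.

If $d=\infty$, then Corollary \ref{cor:low}, \eqref{P1}, and Proposition \ref{prop:disp} give
\[
\|\mathcal E_n\|^\ell_Z\lesssim\|W_n-S_n(\cdot)U_0\|^\ell_Z+\Lambda\|W_n\|_{L^2L^\infty}\to0.
\]

Let $d<\infty$. Put $w_{(\sigma,0)}:=w_\sigma$ and $w_{(0,\tau)}(t):=\frac12e^{-tp_{(0,\tau)}(D)}(u_{0,1}+i\tau u_{0,2})$. These functions do not depend on $n$ and belong to $E\subset\tL^4\dB^1$. Moreover,
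\[
W_n(t)=\sum_{k\in\mathcal J}e^{-it\omega_{n,k}(D)}w_k(t)\,r_k,\qquad w_k(0)r_k=\Pi_kU_0.
\]
Thus $\div q(W_n,W_n)=\sum_{k',k''}G_n^{k',k''}$, where $G_n^{k',k''}$ is as in Proposition \ref{prop:osc} with $f=w_{k'}$, $g=w_{k''}$, and $\mathsf Q=q(r_{k'},r_{k''})$.
For $k=(\sigma,0)$ the operator $e^{-it\omega_{n,k}(D)}$ is a translation, and $q(r_k,r_k)=e_3\otimes e_3+\frac12P''(1)\mathrm{Id}$. Hence
\[
\Pi_k\big(0,G_n^{k,k}\big)=\sigma\frac{2+P''(1)}4\,e^{-it\omega_{n,k}(D)}\partial_3(w_\sigma^2)\,r_k.
\]
The linear part of \eqref{eq:profile} is $\partial_t+p_{(\sigma,0)}(D)$, so Duhamel's formula for \eqref{eq:profile} becomes
\[
W_n=S^0_n(\cdot)U_0-\sum_{k=(\pm1,0)}\Pi_k\cI^0_nG_n^{k,k}.
\]
Therefore
\[
\mathcal E_n=\big(S^0_n(\cdot)-S_n(\cdot)\big)U_0+\sum_{k',k''\in\mathcal J}\cI_nG_n^{k',k''}-\sum_{k=(\pm1,0)}\Pi_k\cI^0_nG_n^{k,k},
\]
and $\|\mathcal E_n\|^\ell_Z\to0$ by Proposition \ref{prop:osc}. The claim is proved.

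By Proposition \ref{prop:stab}, for all large $n$ there is a unique global solution $(a_n,u_n)$. It satisfies $|\ep_na_n|\leq1/2$ and
\begin{equation}\label{final}
\|(a_n,u_n)-W_n\|_{L^\infty\dB^{1/2}\cap L^2L^\infty}+\ep_n\|a_n\|_{L^\infty\dB^{3/2}}\to0.
\end{equation}

Suppose that Theorem \ref{thm:large} were false. Then for each $n$ there would be parameters with $n\leq|\Omega_n|\leq M/\ep_n^2$ for which its conclusion fails with $C_*=n$.
Along a subsequence, $d_n$ converges in $[0,\infty]$, so that \eqref{seq} holds.
By what we have just shown, the corresponding solutions are global with density at least $1/2$ for large $n$, and by \eqref{final} the left side of \eqref{bound} stays bounded. This contradiction proves Theorem \ref{thm:large}.
Theorem \ref{thm:limit} follows from \eqref{final} and Proposition \ref{prop:disp}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lemm:prod}}\label{sec:app}
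Estimate \eqref{P3} is the usual product law, and \eqref{P4} is the usual commutator estimate; see \cite[Section 2.6 and Lemma 2.100]{BCD}.
For \eqref{P1} and \eqref{P2}, we check that the classical arguments of Bony and Meyer are uniform in $\ep$.
The weight $\zeta_j=2^{sj}$ or $\zeta_j=\theta_j2^{sj}$ that defines $\mathcal Y$ satisfies $2^s\leq\zeta_{j+1}/\zeta_j\leq2^{s+1}$. For an integer $N>s+1$, this gives
\begin{equation}\label{weight}
\sum_j\zeta_j\min\{1,2^{N(k-j)}\}\leq C_s\zeta_k.
\end{equation}

Write $f_{<k}:=\sum_{j<k}\Delta_jf$. Then $fg=\sum_k(f_{<k}\Delta_kg+g_{<k+1}\Delta_kf)$, and the $k$th term has its spectrum in $\{|\xi|\leq2^{k+2}\}$. Hence
\[
\|\Delta_j(fg)\|_{L^2}\lesssim\sum_{k\geq j-3}\big(\|f\|_{L^\infty}\|\Delta_kg\|_{L^2}+\|g\|_{L^\infty}\|\Delta_kf\|_{L^2}\big).
\]
The H\"older inequality in time and \eqref{weight} give \eqref{P1}.

For \eqref{P2}, modify $G$ outside $[-1/2,1/2]$ so that $G\in C_c^\infty(\R)$. Then
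\[
G(f)=\sum_kG_k\Delta_kf,\qquad G_k:=\int_0^1G'(f_{<k}+\vartheta\Delta_kf)\,d\vartheta.
\]
The chain rule and the Bernstein inequality give $\|\nabla^iG_k\|_{L^\infty}\leq C_{s,G}2^{ik}$ for $0\leq i\leq N$. Therefore
\[
\|\Delta_jG(f)\|_{L^2}\leq C_{s,G}\sum_k\min\{1,2^{N(k-j)}\}\|\Delta_kf\|_{L^2},
\]
and \eqref{weight} gives \eqref{P2}. \qed

\end{document}
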